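# Almost Sure Convergence and Activity Identification of Randomly Permuted ADMM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alternating direction method of multipliers (ADMM) may diverge when three or more blocks are updated cyclically. Sun, Luo and Ye proposed to reshuffle the blocks at every iteration, and proved that the *expected* iterates converge on linear systems. Whether the iterates themselves converge, and whether inequality constraints can be handled, has remained open. We answer both questions positively when the dual stepsize is at most one tenth of the penalty, a threshold independent of the data and of the number of blocks. We allow any number of permuted quadratic blocks, followed by one block carrying an arbitrary convex function. The iterates converge almost surely to a primal–dual solution. When that function is partly smooth and the limit is non-degenerate, its active manifold is identified in finite time. Convergence is linear on all solvable linear and convex quadratic programs. For locally polyhedral problems, we bound the rate in terms of a Friedrichs angle. The undamped dual step is not covered.

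## 1 Introduction

### 1.1 Problem formulation

Consider the problem

$$
\min_{x,v}\ \tfrac12\langle x,Hx\rangle+\langle \ell,x\rangle+J(v)\quad\text{subject to}\quad Ax+Bv=b, \tag{1}
$$

where $x=(x_1,\dots,x_m)$, $A=[A_1,\dots,A_m]\neq0$, $H\succeq0$, and $J$ is proper, lower semi-continuous and convex. All spaces are Euclidean. The block $v$ may be absent. Problem (1) includes linear, quadratic and semidefinite programming, as well as every separable multi-block convex problem (Sections 5 and 6).

Write $f(x)=\frac12\langle x,Hx\rangle+\langle\ell,x\rangle$ and $r=Ax+Bv-b$. For a penalty $\gamma>0$, the augmented Lagrangian is
$$
L(x,v,y)=f(x)+J(v)-\langle y,r\rangle+\tfrac\gamma2\|r\|^2 .
$$
Starting from $z^0=(x^0,v^0,y^0)$ with $v^0\in\operatorname{dom}J$, randomly permuted ADMM (RP-ADMM) reads

$$
\left\{
\begin{aligned}
&\text{draw a permutation }\sigma_k\text{ of }\{1,\dots,m\},\text{ uniformly and independently of the past},\\
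&x^{k+1}:\ \text{minimize }L(\cdot,v^k,y^k)\text{ once in each block, in the order }\sigma_k,\text{ starting from }x^k,\\
&v^{k+1}=\operatorname*{argmin}_v L(x^{k+1},v,y^k),\\
&y^{k+1}=y^k-\alpha\gamma\,(Ax^{k+1}+Bv^{k+1}-b).
\end{aligned}\right. \tag{2}
$$

We make three assumptions throughout.

* **(A1)** The set $Z$ of KKT points is non-empty. These are the triples with $\nabla f(x)=A^Ty$, $B^Ty\in\partial J(v)$ and $r=0$.
* **(A2)** $B$ is injective, and the diagonal blocks $K_{ii}$ of $K:=H+\gamma A^TA$ are positive definite. This makes every subproblem in (2) uniquely solvable.
* **(A3)** $0<\alpha\le 1/10$.

**Remark 1.1.** When $v$ is absent and $\alpha=1$, (2) is the method of [15, 3]. Our results fall short of that case, because we need (A3). They also require the nonsmooth block to keep its place at the end of the sweep.

### 1.2 Contributions

Under (A1)–(A3) and for every $\gamma>0$, we prove the following.

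1. The iterates converge almost surely to a KKT point. The best expected squared residual is $O(1/k)$, with no explicit dependence on $m$ (Theorem 3.3).
2. If $J$ is partly smooth at the limit and the limit is non-degenerate, then $v^k$ reaches the active manifold after finitely many iterations (Theorem 3.5).
3. Convergence is almost surely linear whenever $J$ is piecewise linear-quadratic. If $H=0$ and $J$ is locally polyhedral at a non-degenerate limit, the rate is controlled by a Friedrichs angle (Theorem 4.3).
4. On linear systems with $\alpha=1/10$, a mean square accuracy $\varepsilon$ is reached in $O((1+1/\lambda)\log(1/\varepsilon))$ sweeps. Here $\lambda$ is the smallest positive eigenvalue of the block-normalized Gram matrix (Theorem 4.3).

For item 2 and the angle bound in item 3, we follow the strategy of Liang, Fadili, Peyré and Luke [11] for two-block splitting: identify the active manifold, then read the rate from the angle between two subspaces. Their analysis relies on a firmly non-expansive fixed-point operator, and none is available for (2). All four results rest on a bound on the variance of a shuffled product of projections, measured in the metric defined by its own mean (Proposition 2.2).

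### 1.3 Relation to prior work

Chen, He, Ye and Yuan [2] showed that cyclic three-block ADMM can diverge on a linear system. Their examples also indicate that no data-independent dual stepsize repairs the cyclic order. Divergence persists when the last constraint block is the identity [16]. Hong and Luo [7] obtained convergence under an error bound, with a small dual stepsize that depends on the problem.

Sun, Luo and Ye [15] proved that $\mathbb Ez^k$ converges for $\alpha=1$ on nonsingular linear systems, within $O((m/\lambda)\log(1/\varepsilon))$ sweeps. Chen, Li, Liu and Ye [3] extended the convergence of $\mathbb Ez^k$ to equality-constrained quadratic programs. They left open both the extension to more general convex problems and the global rate.

Convergence of the mean does not imply convergence of any trajectory. For the latter, Mihic, Zhu and Ye [12] gave a spectral test that must be checked on each instance. Cipolla and Gondzio [4] studied the quadratic case as an inexact augmented Lagrangian method. We know of no earlier almost sure convergence theorem for (2) with arbitrary $m$ and data and a fixed, data-independent $\alpha$, even on linear systems. Symmetric Gauss–Seidel methods [9] do solve (1) deterministically, but use a backward and a forward sweep at each iteration.

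Several ingredients are borrowed. The eigenvalue bound $-1/3$ in Lemma 2.1 is due to [15], although our proof is different. Treating a sweep as a proximal term, possibly indefinite, follows [9, 10]. Using the decrease of $L$ to absorb errors follows [7]. The complexity of permuted coordinate descent is the subject of the recent preprint [17], and we claim no priority for what Section 2 implies about that method.

### 1.4 Notations

Scheme (2) is invariant under invertible linear changes of variables within each block. It is also invariant under multiplying $(A,B,b)$ by $\sqrt\gamma$, dividing $y$ by $\sqrt\gamma$ and resetting the penalty to $1$. In Sections 2–4 we therefore assume
$$
\gamma=1,\qquad K=H+A^TA,\qquad K_{ii}=I .
$$
For $S\succeq0$ put $\|x\|_S^2=\langle x,Sx\rangle$. We use the norms
$$
\|u\|_*=\|u\|_{(I+K)^{-1}},\qquad |z|^2=\|x\|_{I+K}^2+\|Bv\|^2+\alpha^{-1}\|y\|^2 .
$$
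Distances to $Z$ are taken in $|\cdot|$. The optimal value of (1) is $p^\star$, and $\mathbb E_k$ is the expectation given $\sigma_0,\dots,\sigma_{k-1}$. The letters $c,C$ denote positive *absolute* constants that may change from line to line.

## 2 Randomly Permuted Sweeps

### 2.1 Definition and first properties

Consider a quadratic function with Hessian $K$, and a point $x$ where its gradient is $u$. One sweep in the order $\sigma$ moves $x$ to $x-d$, where $\Lambda_\sigma d=u$. Here $\Lambda_\sigma$ is the block lower triangular part of $K$ in the order $\sigma$, diagonal included. Since $\Lambda_\sigma+\Lambda_\sigma^T=I+K$,

$$
2\langle u,d\rangle=\|d\|^2+\|d\|_K^2 . \tag{3}
$$

Define
$$
Q:=\mathbb E\,\Lambda_\sigma^{-1},\qquad\text{so that}\qquad\mathbb Ed=Qu .
$$
Reversing $\sigma$ transposes $\Lambda_\sigma$, so $Q$ is symmetric. By (3), it is positive definite. Jensen's inequality in (3) gives $2Q\succeq Q(I+K)Q$, that is,

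$$
Q^{-1}\succeq\tfrac12(I+K). \tag{4}
$$

### 2.2 Shuffled products of projections

Write $K=R^TR$ with $R=[R_1,\dots,R_m]$. Then $R_i^TR_i=I$, and $P_i:=I-R_iR_i^T$ is an orthogonal projection. If the gradient is $R^Tw$, minimizing in block $i$ subtracts $R_i^Tw$ from $x_i$ and replaces $w$ by $P_iw$.

Generate the order from independent times $t_1,\dots,t_m$, uniform on $[0,1]$. For an interval $\mathcal I$, let $M_{\mathcal I}$ be the product of the $P_i$ with $t_i\in\mathcal I$, later factors on the left. Let $M^i_{\mathcal I}$ be the same product with $P_i$ omitted. For a fixed $w$, set
$$
\eta_i(s)=R_i^TM^i_{[0,s]}w,\qquad \nu(s)=\sum_i\mathbb E\|\eta_i(s)\|^2,\qquad D(t)=\int_0^t\nu(s)\,ds .
$$
The process $\eta_i$ is independent of $t_i$. For $u=R^Tw$ we have $d_i=\eta_i(t_i)$ and $M_{[0,1]}w=w-Rd$. Step $i$ lowers the squared norm of the current vector by $\|d_i\|^2$. Hence

$$
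\mathbb E\|M_{[0,t]}w\|^2=\|w\|^2-D(t),\qquad D(1)=\mathbb E\|d\|^2 . \tag{5}
$$

The effect of deleting one factor is

$$
M_{[0,t]}w=M^i_{[0,t]}w-\mathbf 1_{\{t_i\le t\}}\,M^i_{(t_i,t]}R_i\,\eta_i(t_i), \tag{6}
$$

and the last term has norm at most $\mathbf 1_{\{t_i\le t\}}\|d_i\|$.

We use the Efron–Stein inequality [1, Theorem 3.1], applied coordinatewise. If $X$ is a square-integrable vector function of independent variables $t_1,\dots,t_m$, and $X_i$ does not depend on $t_i$, then

$$
\mathbb E\|X-\mathbb EX\|^2\le\sum_i\mathbb E\|X-X_i\|^2 . \tag{7}
$$

**Lemma 2.1.** *For $t\in[0,1]$, the matrix $F(t):=\mathbb EM_{[0,t]}$ is symmetric and satisfies $-\frac13I\preceq F(t)\preceq I$. Moreover, $q(t):=\langle w,(I-F(t))w\rangle$ satisfies*
$$
D(t/2)\le q(t)\le2D(t/2).
$$

*Proof.* Reflect the times lying in $[0,t]$ by $s\mapsto t-s$. This preserves their joint law and transposes $M_{[0,t]}$. So $F(t)$ is symmetric, and $F(t)\preceq I$ because it is an average of contractions.

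The same reflection exchanges the vectors
$$
p=M_{[0,t/2]}w,\qquad p'=M_{(t/2,t]}^Tw .
$$
They therefore have the same law, and $\mathbb E\langle p,p'\rangle=\langle w,F(t)w\rangle$. With $\Delta=\mathbb E\|p-p'\|^2$, (5) gives
$$
q(t)=D(t/2)+\tfrac12\Delta .
$$

The vector $p-p'$ has mean zero, and each $P_i$ occurs in at most one of $p,p'$. By (6), the expected squared changes in $p$ caused by deleting each factor in turn sum to at most $D(t/2)$. By reflection, the same holds for $p'$. Thus (7) gives $\Delta\le2D(t/2)$, which proves the bounds on $q(t)$.

Finally, $\|w\|^2=D(t/2)+\mathbb E\|p\|^2\ge D(t/2)+\Delta/4$. Hence
$$
\tfrac43\|w\|^2-q(t)\ge\tfrac13D(t/2)-\tfrac16\Delta\ge0 ,
$$
which is the lower bound on $F(t)$. ∎

The lemma holds for any finite family of orthogonal projections, and in particular for every subfamily of the $P_i$.

### 2.3 Variance of a sweep

The next result is the key to our analysis.

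**Proposition 2.2.** *For every $u$, the step $d=\Lambda_\sigma^{-1}u$ and the matrix $Q$ satisfy:*

1. $\langle u,Qu\rangle\le2\,\mathbb E\|d\|^2$;
2. $\mathbb E\|d-Qu\|_K^2\le\mathbb E\|d\|^2$;
3. $Q^{-1}\preceq4I+\frac{10}3K$;
4. $\mathbb E\|d\|^2_{Q^{-1}}\le\frac{28}3\,\mathbb E\|d\|^2$.

*Proof.* All quantities depend continuously on $K$. Replacing $K$ by $(K+\tau I)/(1+\tau)$ and letting $\tau\downarrow0$, we may assume that $R$ is invertible. Write $u=R^Tw$.

(1) We have $\langle u,Qu\rangle=q(1)\le2D(1/2)\le2D(1)$.

(2) Apply (6) and (7) to $M_{[0,1]}w=w-Rd$.

(3) Let $\bar p=2\int_0^{1/2}F(t)w\,dt$. We show that $w-\bar p$ and $R^T\bar p$ are both controlled by $q(1)$.

Since $0\preceq I-F(t)\preceq\frac43I$, Lemma 2.1 gives

$$
\|w-\bar p\|^2\le\frac83\int_0^{1/2}q(t)\,dt\le\frac{16}3\int_0^{1/2}D(t/2)\,dt=\frac83\int_0^{1/2}(1-4s)_+\,\nu(s)\,ds . \tag{8}
$$

Next, multiply (6) by $R_i^T$ and take expectations, integrating first in $t_i$:
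$$
R_i^TF(t)w=\mathbb E\eta_i(t)-\int_0^t\mathbb E\big[R_i^TM^i_{(s,t]}R_i\,\eta_i(s)\big]\,ds .
$$
Let $\mathcal F_s^i$ record which of the times $t_j$, $j\ne i$, are at most $s$, together with their values. Then $\eta_i(s)$ is $\mathcal F^i_s$-measurable. Given $\mathcal F^i_s$, the remaining times are independent and uniform on $(s,1]$. By Lemma 2.1 for the remaining projections, $\mathbb E[M^i_{(s,t]}\mid\mathcal F^i_s]$ is symmetric with spectrum in $[-\frac13,1]$.

Averaging over $t\in[0,\frac12]$, we obtain
$$
R_i^T\bar p=2\int_0^{1/2}\mathbb E\big[(I-\Psi_i(s))\eta_i(s)\big]\,ds,\qquad 
\Psi_i(s)=\int_s^{1/2}R_i^T\,\mathbb E[M^i_{(s,t]}\mid\mathcal F^i_s]\,R_i\,dt .
$$
The symmetric matrix $I-\Psi_i(s)$ has spectrum in $[\frac12+s,\frac76-\frac s3]$. Minkowski's inequality then gives
$$
\|R^T\bar p\|\le2\int_0^{1/2}\Big(\frac76-\frac s3\Big)\sqrt{\nu(s)}\,ds .
$$

Put $\omega(s)=1-\frac45(1-4s)_+$. Splitting the integral at $s=1/4$,
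$$
4\int_0^{1/2}\frac{(7/6-s/3)^2}{\omega(s)}\,ds\le\frac{245}{144}\ln5+\frac{169}{144}<4 .
$$
By Cauchy–Schwarz, $\frac14\|R^T\bar p\|^2\le\int_0^{1/2}\omega\nu$. Also, (8) reads $\frac3{10}\|w-\bar p\|^2\le\int_0^{1/2}(1-\omega)\nu$. Adding these and using Lemma 2.1,
$$
\tfrac14\|R^T\bar p\|^2+\tfrac3{10}\|w-\bar p\|^2\le D(1/2)\le q(1)=\langle u,Qu\rangle .
$$
Consequently, for every $\xi$,
$$
\langle u,\xi\rangle=\langle R^T\bar p,\xi\rangle+\langle w-\bar p,R\xi\rangle\le\langle u,Qu\rangle^{1/2}\Big(4\|\xi\|^2+\tfrac{10}3\|\xi\|_K^2\Big)^{1/2}.
$$
Taking $u=Q^{-1}\xi$ proves (3).

(4) We have $\mathbb E\|d\|^2_{Q^{-1}}=\langle u,Qu\rangle+\mathbb E\|d-Qu\|^2_{Q^{-1}}$. By items (1)–(3) and $\mathbb E\|d-Qu\|^2\le\mathbb E\|d\|^2$, this is at most $(2+4+\frac{10}3)\,\mathbb E\|d\|^2$. ∎

## 3 Global Convergence and Activity Identification

### 3.1 A Lyapunov function

For $z^\star\in Z$, write $(\tilde x,\tilde v,\tilde y)=z-z^\star$ and define

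$$
V(z,z^\star)=\|\tilde x\|_{Q^{-1}}^2-\|\tilde x\|_K^2+\|B\tilde v\|^2+\alpha^{-1}\|\tilde y\|^2+17\,\big(L(z)-p^\star\big).
$$

Let $u^k=\nabla_xL(z^k)$, $d^k=x^k-x^{k+1}$ and $r^k=Ax^k+Bv^k-b$. The progress made at iteration $k$ is measured by

$$
\delta_k=\|x^{k+1}-x^\star\|_H^2+\|r^{k+1}\|^2+\|B(v^{k+1}-v^k)\|^2+\|d^k\|_{I+K}^2+\langle u^k,Qu^k\rangle .
$$

This does not depend on the choice of $z^\star$. Indeed, two KKT points satisfy
$$
\|x^\star-x^{\star\star}\|_H^2+\langle B(v^\star-v^{\star\star}),y^\star-y^{\star\star}\rangle=0,
$$
and both terms are non-negative by monotonicity.

**Lemma 3.1.** *For every $z^\star\in Z$:*

1. $c\,|z-z^\star|^2\le V(z,z^\star)\le4|z-z^\star|^2+17(L(z)-p^\star)$;
2. $\mathbb E_k\big[V(z^{k+1},z^\star)+\frac1{36}\delta_k\big]\le V(z^k,z^\star)$.

*Proof.* (1) The upper bound follows from Proposition 2.2(3). For the lower bound, the KKT conditions give

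$$
L(z)-p^\star\ge\tfrac12\|\tilde x\|_H^2-\langle\tilde y,r\rangle+\tfrac12\|r\|^2 . \tag{9}
$$

Set $s_1=\|r\|$, $s_2=\|B\tilde v\|$ and $s_3=\|\tilde y\|/\sqrt\alpha$. Then $\|A\tilde x\|\le s_1+s_2$. Using (4), (9) and (A3),
$$
\begin{aligned}
V&\ge\tfrac12\|\tilde x\|^2+8\|\tilde x\|_H^2-\tfrac12(s_1+s_2)^2+s_2^2+s_3^2-\tfrac{17}{\sqrt{10}}s_1s_3+\tfrac{17}2s_1^2\\
&=\tfrac12\|\tilde x\|^2+8\|\tilde x\|_H^2+\tfrac12(s_2-s_1)^2+\Big(s_3-\tfrac{17}{2\sqrt{10}}s_1\Big)^2+\tfrac{11}{40}s_1^2 .
\end{aligned}
$$
The last three terms form a positive definite quadratic form in $(s_1,s_2,s_3)$, and the claim follows.

(2) Drop the index $k$ and mark the next iterate by $+$. Put $h=B(v^+-v)$ and
$$
u'=u-Kd=\nabla_xL(x^+,v,y)=H\tilde x^++A^T(r^+-h-\tilde y).
$$

*The sweep.* Since $\mathbb E_kd=Qu$,
$$
\mathbb E_k\|\tilde x^+\|^2_{Q^{-1}}-\|\tilde x\|^2_{Q^{-1}}=-2\langle\tilde x,u\rangle+\mathbb E_k\|d\|^2_{Q^{-1}} .
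$$
For every permutation, identity (3) gives
$$
2\langle\tilde x,u\rangle=2\langle\tilde x^+,u'\rangle+\|\tilde x\|_K^2-\|\tilde x^+\|_K^2+\|d\|^2 .
$$
By Proposition 2.2(4), the expected increment of $\|\tilde x\|^2_{Q^{-1}}-\|\tilde x\|^2_K$ is therefore at most

$$
\mathbb E_k\big[-2\langle\tilde x^+,u'\rangle+\tfrac{25}3\|d\|^2\big]. \tag{10}
$$

*The last block and the multiplier.* Optimality of $v^+$ means $B^T(y-r^+)\in\partial J(v^+)$. Monotonicity of $\partial J$ gives $\langle B\tilde v^+,\tilde y-r^+\rangle\ge0$. Substituting $A\tilde x^+=r^+-B\tilde v^+$, we find
$$
\langle\tilde x^+,u'\rangle\ge\|\tilde x^+\|_H^2+\|r^+\|^2-\langle r^+,\tilde y\rangle-\langle r^+,h\rangle+\langle B\tilde v^+,h\rangle .
$$
We also have
$$
2\langle B\tilde v^+,h\rangle=\|B\tilde v^+\|^2-\|B\tilde v\|^2+\|h\|^2,\qquad 
\alpha^{-1}\big(\|\tilde y^+\|^2-\|\tilde y\|^2\big)=-2\langle\tilde y,r^+\rangle+\alpha\|r^+\|^2 .
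$$
Combined with (10), these show that the expected increment of the first four terms of $V$ is at most

$$
\mathbb E_k\big[-2\|\tilde x^+\|_H^2-(2-\alpha)\|r^+\|^2+2\langle r^+,h\rangle-\|h\|^2+\tfrac{25}3\|d\|^2\big]. \tag{11}
$$

*The augmented Lagrangian.* By identity (3), the sweep lowers $L$ by exactly $\frac12\|d\|^2$. By strong convexity, the $v$-step lowers it by at least $\frac12\|h\|^2$. The dual step raises it by $\alpha\|r^+\|^2$. Adding $17$ times these increments to (11),
$$
\mathbb E_kV^+-V\le\mathbb E_k\big[-2\|\tilde x^+\|_H^2-(2-18\alpha)\|r^+\|^2+2\langle r^+,h\rangle-\tfrac{19}2\|h\|^2-\tfrac16\|d\|^2\big].
$$
Now $2-18\alpha\ge\frac15$ and $2\langle r^+,h\rangle\le\frac16\|r^+\|^2+6\|h\|^2$. Hence
$$
\mathbb E_kV^+-V\le-\mathbb E_k\big[2\|\tilde x^+\|_H^2+\tfrac1{30}\|r^+\|^2+\tfrac72\|h\|^2+\tfrac16\|d\|^2\big].
$$
Finally, identity (3) and Proposition 2.2(1) give
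$$
\mathbb E_k\|d\|^2_{I+K}+\langle u,Qu\rangle=3\langle u,Qu\rangle\le6\,\mathbb E_k\|d\|^2 ,
$$
which completes the proof. ∎

Define the shadow multiplier and the dual residual by
$$
\hat y^{k+1}=y^k-r^{k+1},\qquad e^{k+1}=\nabla f(x^{k+1})-A^T\hat y^{k+1}.
$$
Since $B^T\hat y^{k+1}\in\partial J(v^{k+1})$, the pair $(r^{k+1},e^{k+1})$ is the entire KKT residual of $(x^{k+1},v^{k+1},\hat y^{k+1})$.

**Lemma 3.2.** *Along every trajectory:*

1. $|z^{k+1}-z^k|^2\le\delta_k$ and $\|y^{k+1}-\hat y^{k+1}\|^2\le\delta_k$;
2. $\|r^{k+1}\|^2+\|e^{k+1}\|_*^2\le6\delta_k$;
3. $L(z^{k+1})-p^\star\le\sqrt{6\delta_k}\;|z^{k+1}-z^\star|$ *for all* $z^\star\in Z$.

*Proof.* (1) This follows from the definitions.

(2) In the notation of the previous proof, $e^+=u-Kd+A^Th$. Proposition 2.2(3) implies $(I+K)^{-1}\preceq4Q$, and $A^TA\preceq K$. So
$$
\|e^+\|_*\le2\langle u,Qu\rangle^{1/2}+\|d\|_K+\|h\| ,
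$$
and Cauchy–Schwarz concludes.

(3) By convexity, $f(x^+)+J(v^+)-p^\star\le\langle e^+,\tilde x^+\rangle+\langle\hat y^+,r^+\rangle$. Since $\hat y^+-y^+=-(1-\alpha)r^+$,
$$
L(z^+)-p^\star\le\langle e^+,\tilde x^+\rangle-(\tfrac12-\alpha)\|r^+\|^2\le\|e^+\|_*\|\tilde x^+\|_{I+K}. \qquad ∎
$$

### 3.2 Almost sure convergence

**Theorem 3.3 (Global convergence).** *Under (A1)–(A3), the sequence $z^k$ generated by (2) converges almost surely to a random point $z^\infty\in Z$. For every $z^\star\in Z$ and $N\ge1$,*
$$
\min_{1\le k\le N}\mathbb E\big[\|r^k\|^2+\|e^k\|_*^2\big]\le\frac{216\,V(z^0,z^\star)}{N}.
$$

*Proof.* By Lemma 3.1, $V(z^k,z^\star)$ is a non-negative supermartingale, and $\sum_k\mathbb E\delta_k\le36V(z^0,z^\star)$. Together with Lemma 3.2(2), this proves the estimate.

Fix a countable dense subset $Z_0$ of $Z$. Almost surely, $\delta_k\to0$ and $V(z^k,z^\star)$ converges for every $z^\star\in Z_0$. Consider such a trajectory. It is bounded, by Lemma 3.1(1). The term $L(z)-p^\star$ does not involve $z^\star$, so the functions $z^\star\mapsto V(z^k,z^\star)$ are locally Lipschitz uniformly in $k$. Hence $V(z^k,z^\star)$ converges for every $z^\star\in Z$.

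Let $z^\infty$ be a cluster point. Lemma 3.2(1)–(2) and closedness of the graph of $\partial J$ give $z^\infty\in Z$. By Lemmas 3.1(1) and 3.2(3), $V(z^k,z^\infty)\to0$ along a subsequence, and therefore along the whole sequence. Lemma 3.1(1) now gives $z^k\to z^\infty$. ∎

### 3.3 Finite activity identification

For $v$ with $\partial J(v)\ne\emptyset$, let $T_v$ be the orthogonal complement of the subspace parallel to the affine hull of $\partial J(v)$.

**Definition 3.4 (Partial smoothness [8]).** The function $J$ is *partly smooth* at $v$ relative to a set $\mathcal M\ni v$ if:

* $\mathcal M$ is a $C^2$-manifold near $v$, on which $J$ is $C^2$;
* the tangent space of $\mathcal M$ at $v$ is $T_v$;
* $\partial J$ is continuous at $v$ relative to $\mathcal M$.

We call $J$ *locally polyhedral* at $v$ if it agrees near $v$ with a polyhedral convex function. In that case it is partly smooth relative to $v+T_v$, and $\partial J$ is constant on $v+T_v$ near $v$.

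**Theorem 3.5 (Finite activity identification).** *Almost surely, the following holds. If $J$ is partly smooth at $v^\infty$ relative to $\mathcal M$ and*

$$
B^Ty^\infty\in\operatorname{ri}\partial J(v^\infty), \tag{12}
$$

*then $v^k\in\mathcal M$ for all large $k$.*

*Proof.* We use [6, Theorem 5.3] in its convex form. Suppose $\varphi$ is partly smooth at $\bar v$ relative to $\mathcal M$, with $0\in\operatorname{ri}\partial\varphi(\bar v)$. If $v^k\to\bar v$, $\varphi(v^k)\to\varphi(\bar v)$ and $\operatorname{dist}(0,\partial\varphi(v^k))\to0$, then eventually $v^k\in\mathcal M$.

Take $\varphi=J-\langle B^Ty^\infty,\cdot\rangle$. Its subgradients $B^T(\hat y^k-y^\infty)$ at $v^k$ tend to zero. The subgradient inequality and lower semi-continuity then give $\varphi(v^k)\to\varphi(v^\infty)$, so the cited result applies. ∎

## 4 Linear Convergence

### 4.1 Angles between subspaces

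**Definition 4.1 (Friedrichs angle).** For subspaces $U$ and $W$, the angle $\theta_F(U,W)\in(0,\pi/2]$ is defined by
$$
\cos\theta_F=\sup\big\{\langle a,a'\rangle:\ a\in U\cap(U\cap W)^\perp,\ a'\in W\cap(U\cap W)^\perp,\ \|a\|,\|a'\|\le1\big\}.
$$

We need two standard facts [5], in which distances are Euclidean:

$$
\operatorname{dist}(a,U)\ge\sin\theta_F\,\operatorname{dist}(a,U\cap W)\quad(a\in W),\qquad\theta_F(U^\perp,W^\perp)=\theta_F(U,W). \tag{13}
$$

Let $\kappa\in(0,1)$ be the smallest positive number that is an eigenvalue of $K(I+K)^{-1}$ or of $A(I+K)^{-1}A^T$. When $H=0$, we have $\kappa=\lambda/(1+\lambda)$, where $\lambda$ is the smallest positive eigenvalue of $A^TA$.

### 4.2 From error bounds to rates

The identified manifold and the identification time are both random. The following lemma lets us argue on one trajectory at a time.

**Lemma 4.2.** *For $N\ge1$, consider the inequality*

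$$
\operatorname{dist}^2(z^{k+1},Z)\le N\delta_k . \tag{14}
$$

1. *Almost surely, for every $N\ge1$ such that (14) holds for all large $k$, we have $|z^k-z^\infty|=O((1-c/N)^k)$.*
2. *If (14) holds for all $k$ on every trajectory, with a deterministic $N$, then $\mathbb E\operatorname{dist}^2(z^k,Z)\le C(1-c/N)^k\min_{z^\star\in Z}V(z^0,z^\star)$.*

*Proof.* Put $\mathcal V_k=\min_{z^\star\in Z}V(z^k,z^\star)$. Applying Lemma 3.1(2) at a minimizer gives
$$
\mathbb E_k[\mathcal V_{k+1}+\delta_k/36]\le\mathcal V_k .
$$
By Lemmas 3.1(1) and 3.2(3), inequality (14) implies $\mathcal V_{k+1}\le CN\delta_k$.

Fix $N$ and an integer $k_0$. Let $G_k$ be the event that (14) holds at the indices $k_0,\dots,k-1$. It is determined by $\sigma_0,\dots,\sigma_{k-1}$. With $\rho=1+1/(36CN)$, for $k\ge k_0$ we obtain
$$
\rho\,\mathbb E[\mathbf 1_{G_{k+1}}\mathcal V_{k+1}]\le\mathbb E[\mathbf 1_{G_k}\mathcal V_k],\qquad\text{hence}\qquad\mathbb E[\mathbf 1_{G_k}\mathcal V_k]\le\rho^{k_0-k}\mathcal V_0 .
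$$
Taking $k_0=0$ and using Lemma 3.1(1) proves item (2).

For item (1), we also have $\mathbb E[\mathbf 1_{G_k}\delta_k]\le36\rho^{k_0-k}\mathcal V_0$. Thus $\sum_k\rho^{k/2}\mathbf 1_{G_k}\delta_k$ is finite almost surely. On $\bigcap_kG_k$, Lemma 3.2(1) then gives $|z^{k+1}-z^k|=O(\rho^{-k/4})$, and so $|z^k-z^\infty|=O(\rho^{-k/4})$. Discard the countably many null sets associated with integer pairs $(N,k_0)$. For real $N$, round up. ∎

### 4.3 Main result

**Theorem 4.3 (Linear convergence).** *Assume (A1)–(A3).*

1. *If $J$ is piecewise linear-quadratic, there is a deterministic $\varrho<1$ such that $|z^k-z^\infty|=O(\varrho^k)$ almost surely.*
2. *Let $H=0$. Almost surely, if $J$ is locally polyhedral at $v^\infty$ and (12) holds, then*
$$
|z^k-z^\infty|=O\Big(\big(1-c\,\alpha\kappa\sin^2\theta_F\big)^k\Big),\qquad\theta_F=\theta_F(\operatorname{Im}A,\,BT_{v^\infty}).
$$
3. *If the block $v$ is absent, then for all $k\ge0$,*
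$$
\mathbb E\operatorname{dist}^2(z^k,Z)\le C(1-c\,\alpha\kappa)^k\operatorname{dist}^2(z^0,Z).
$$

*Proof.* Put $\hat z^{k+1}=(x^{k+1},v^{k+1},\hat y^{k+1})$. By Lemma 3.2(1), $|z^{k+1}-\hat z^{k+1}|^2\le\delta_k/\alpha$. To obtain (14), it therefore suffices to bound $\operatorname{dist}(\hat z^{k+1},Z)$.

(1) The graph of $\partial J$ is a finite union of polyhedra [14, Proposition 12.30]. The same is then true of the KKT map
$$
\Phi(z)=\big(\nabla f(x)-A^Ty,\ \partial J(v)-B^Ty,\ Ax+Bv-b\big).
$$
By Robinson's theorem [13], there are $\tau,\varepsilon>0$ such that $\operatorname{dist}(z,Z)\le\tau\|\zeta\|$ whenever $\zeta\in\Phi(z)$ and $\|\zeta\|\le\varepsilon$. Now $(e^{k+1},0,r^{k+1})\in\Phi(\hat z^{k+1})$, and this vector tends to zero almost surely. By Lemma 3.2(2), inequality (14) eventually holds with a deterministic $N$. Apply Lemma 4.2(1).

(2) Write $T=T_{v^\infty}$, $U=\operatorname{Im}A$ and $W=BT$. By Theorem 3.5, for large $k$ we have $v^{k+1}\in v^\infty+T$ and $\partial J(v^{k+1})=\partial J(v^\infty)$. Hence $(\tilde x,\tilde v,\zeta):=\hat z^{k+1}-z^\infty$ satisfies
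$$
\tilde v\in T,\qquad\zeta\in W^\perp,\qquad r^{k+1}=A\tilde x+B\tilde v,\qquad e^{k+1}=-A^T\zeta .
$$
Consider the subspace
$$
\mathcal N=\{(x,v,y):\ Ax+Bv=0,\ v\in T,\ y\in U^\perp\cap W^\perp\}.
$$
Every point of $z^\infty+\mathcal N$ close enough to $z^\infty$ belongs to $Z$. Indeed, $\partial J$ is locally constant along $v^\infty+T$, and by (12) a small displacement of $B^Ty^\infty$ within $T^\perp$ stays in $\partial J(v^\infty)$. So for large $k$ it suffices to bound the distance from $(\tilde x,\tilde v,\zeta)$ to $\mathcal N$.

*Primal part.* Let $a$ be the projection of $B\tilde v$ onto $U\cap W$. By (13),
$$
\|B\tilde v-a\|\le\frac{\|r^{k+1}\|}{\sin\theta_F},\qquad\text{and so}\qquad\|A\tilde x+a\|\le\frac{2\|r^{k+1}\|}{\sin\theta_F}.
$$
Choose $v'\in T$ with $Bv'=a$, and put $x'=\tilde x-A^\dagger(A\tilde x+a)$. Then $Ax'+Bv'=0$, and
$$
\|\tilde x-x'\|^2_{I+K}+\|B(\tilde v-v')\|^2\le\frac{5\|r^{k+1}\|^2}{\kappa\sin^2\theta_F}.
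$$

*Dual part.* Since $\zeta\in W^\perp$, (13) gives
$$
\|e^{k+1}\|_*^2\ge\kappa\operatorname{dist}^2(\zeta,U^\perp)\ge\kappa\sin^2\theta_F\operatorname{dist}^2(\zeta,U^\perp\cap W^\perp).
$$

By Lemma 3.2(2), inequality (14) eventually holds with $N=C/(\alpha\kappa\sin^2\theta_F)$. Apply Lemma 4.2(1).

(3) Here $Z=z^\star+\ker K\times\ker A^T$. Put $\tilde x=x^{k+1}-x^\star$ and $\zeta=\hat y^{k+1}-y^\star$. Then
$$
\|\tilde x\|_K^2=\|\tilde x\|_H^2+\|r^{k+1}\|^2\le\delta_k,\qquad\|A^T\zeta\|_*=\|H\tilde x-e^{k+1}\|_*\le(1+\sqrt6)\sqrt{\delta_k}.
$$
By the definition of $\kappa$, inequality (14) holds for all $k$ with $N=C/(\alpha\kappa)$. In this case (9) is an equality, so $V(z^0,z^\star)\le C|z^0-z^\star|^2$. Apply Lemma 4.2(2). ∎

**Remark 4.4.** With exact minimization over the whole of $x$ and $\alpha=1$, the local polyhedral rate is $\cos\theta_F$ [11]. Item (2) shows that a single permuted sweep retains the dependence on $\sin^2\theta_F$, at the cost of a factor of order $\alpha\kappa$. We do not claim that this bound is optimal.

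## 5 Sum of More than Two Functions

Consider the general separable problem

$$
\min_x\ \sum_{i=1}^mJ_i(x_i)\quad\text{subject to}\quad\sum_{i=1}^mA_ix_i=b, \tag{15}
$$

with each $J_i$ proper, lower semi-continuous and convex. Introduce a copy $v$ of $x$, and take $f=0$ and $J(v)=\sum_iJ_i(v_i)$. The constraints become $Ax=b$ and $x-v=0$, with multipliers $y$ and $y'$.

An iteration of (2) then solves $m$ linear systems with matrices $I+A_i^TA_i$ in random order. It next sets
$$
v_i^{k+1}=\operatorname{prox}_{J_i/\gamma}\big(x_i^{k+1}-y_i'^{\,k}/\gamma\big),\qquad i=1,\dots,m,
$$
and updates the multipliers.

**Corollary 5.1.** *Suppose that (15) has a KKT point, $\gamma>0$ and $0<\alpha\le1/10$. Then, almost surely:*

1. *$(x^k,y^k)$ converges to a KKT point $(x^\infty,y^\infty)$ of (15), and $v^k\to x^\infty$.*
2. *If $J_i$ is partly smooth at $x_i^\infty$ relative to $\mathcal M_i$ and $A_i^Ty^\infty\in\operatorname{ri}\partial J_i(x_i^\infty)$, then $v_i^k\in\mathcal M_i$ for all large $k$.*
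3. *If all $J_i$ are piecewise linear-quadratic, the convergence is linear.*

*Proof.* Assumption (A2) is automatic. The KKT points of the reformulation are those of (15), completed by $v=x$ and $y'=-A^Ty$. Items (1) and (3) follow from Theorems 3.3 and 4.3(1). For item (2), apply the proof of Theorem 3.5 to $J_i$. ∎

## 6 Examples

**Linear systems.** Take $f=0$, omit $v$, and let $\alpha=1/10$. Theorem 4.3(3) gives mean square convergence within $O((1+1/\lambda)\log(1/\varepsilon))$ sweeps, whatever the number of blocks. This includes the system of [2] on which cyclic ADMM diverges.

**Linear and quadratic programming.** Write the inequalities as $Ax+v=b$, and let $J$ be the indicator function of the non-negative orthant. For every solvable convex program satisfying (A2), the iterates converge linearly almost surely. Neither uniqueness nor strict complementarity is needed. If the limit is strictly complementary, the zero pattern of $v^k$ is eventually that of $v^\infty$.

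**Semidefinite programming.** Consider maximizing $\langle a,x\rangle$ subject to $\sum_ix_iA_i+v=A_0$ and $v\succeq0$, with nonzero symmetric $A_i$. With scalar blocks, an iteration consists of one sweep of scalar updates and one projection onto the cone. No Gram matrix is factorized. The iterates converge almost surely whenever a KKT point exists. If the limit is strictly complementary, the rank of $v^k$ is eventually that of $v^\infty$.

## 7 Conclusion

With the dual step damped by an absolute constant, one randomly permuted sweep per iteration makes ADMM converge almost surely on every convex problem of the form (1) satisfying (A1)–(A2). Finite identification and a rate governed by the Friedrichs angle carry over from the two-block setting. The constant $1/10$ comes from Proposition 2.2 and has not been optimized. Almost sure convergence for $\alpha=1$ is not settled here, even for linear systems.

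## References

[1] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[2] C. Chen, B. He, Y. Ye and X. Yuan. The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent. *Math. Program.* 155, 2016.

[3] C. Chen, M. Li, X. Liu and Y. Ye. Extended ADMM and BCD for nonseparable convex minimization models with quadratic coupling terms: convergence analysis and insights. *Math. Program.* 173, 2019. arXiv:1508.00193.

[4] S. Cipolla and J. Gondzio. Random multi-block ADMM: an ALM based view for the QP case. arXiv:2012.09230, 2020.

[5] F. Deutsch. The angle between subspaces of a Hilbert space. In *Approximation Theory, Wavelets and Applications*, Kluwer, 1995.

[6] W. L. Hare and A. S. Lewis. Identifying active constraints via partial smoothness and prox-regularity. *J. Convex Anal.* 11, 2004.

[7] M. Hong and Z.-Q. Luo. On the linear convergence of the alternating direction method of multipliers. *Math. Program.* 162, 2017.

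[8] A. S. Lewis. Active sets, nonsmoothness, and sensitivity. *SIAM J. Optim.* 13, 2003.

[9] X. Li, D. Sun and K.-C. Toh. A block symmetric Gauss–Seidel decomposition theorem for convex composite quadratic programming and its applications. *Math. Program.* 175, 2019.

[10] M. Li, D. Sun and K.-C. Toh. A majorized ADMM with indefinite proximal terms for linearly constrained convex composite optimization. *SIAM J. Optim.* 26, 2016.

[11] J. Liang, J. Fadili, G. Peyré and R. Luke. Activity identification and local linear convergence of Douglas–Rachford/ADMM under partial smoothness. arXiv:1412.6858, 2014.

[12] K. Mihic, M. Zhu and Y. Ye. Managing randomization in the multi-block alternating direction method of multipliers for quadratic optimization. *Math. Program. Comput.* 13, 2021. arXiv:1903.01786.

[13] S. M. Robinson. Some continuity properties of polyhedral multifunctions. *Math. Programming Stud.* 14, 1981.

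[14] R. T. Rockafellar and R. J.-B. Wets. *Variational Analysis*. Springer, 1998.

[15] R. Sun, Z.-Q. Luo and Y. Ye. On the efficiency of random permutation for ADMM and coordinate descent. *Math. Oper. Res.* 45, 2020. arXiv:1503.06387.

[16] K. Xu and X. Wang. AI-assisted discovery and construction of a counterexample to the convergence of three-block ADMM with the identity matrix as its third constraint block. arXiv:2608.14396, 2026.

[17] *Tight complexity of randomly permuted coordinate descent*. Preprint, arXiv:2612.09654, 2026.
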